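\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\title{{\bf A short construction of genus-zero conformal field theories
from vertex operator algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dt}{\mathrm{Det}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bPsi}{\overline{\Psi}}

\begin{document}
\maketitle

\begin{abstract}
Huang proved that a finitely-generated vertex operator algebra of central
charge $c$ has a locally convex completion which is an algebra over the
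determinant line operad $\dt^{c/2}$ of genus-zero Riemann surfaces with
analytically parametrized boundary. We give a short proof. Our completion
is an increasing union of $\ell^{1}$-sums of finite-dimensional spaces.
One estimate yields all the structure maps, their continuity and their
holomorphic dependence on the surface. The proof does not use finite
generation and applies also to degenerate surfaces. We then transfer the
action of $\dt^{c/2}$ to the particular space that Huang constructed.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In this paper we give a short proof of Huang's theorem that a
finitely-generated vertex operator algebra can be completed to a
genus-zero holomorphic conformal field theory (\cite{H3}, Theorem 4.2).

Let $V$ be a vertex operator algebra of central charge $c$ and
$\overline{V}$ the product of its weight spaces. Consider genus-zero
Riemann surfaces with one outgoing and $n$ incoming analytically
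parametrized boundary circles, each taken with a vector in the
$\frac{c}{2}$-th power of its determinant line \cite{S}. These form an
operad $\dt^{c/2}$. The geometric theory of \cite{H1} attaches to each
element $Q$ a map $\Psi(Q): V^{\otimes n}\to \overline{V}$, but such maps
can be composed only by summing series. The problem is to complete $V$ so
that they become continuous operations on a single space.

The solution in \cite{H3}, which builds on \cite{H2}, starts from spaces
of correlation functions and takes strong duals, quotients, completions
and an inductive limit. Annuli and pairs of pants are then made to act by
separate transposition arguments. Among later works, Bruegmann \cite{B}
constructs bornological factorization algebras on the plane from vertex
algebras. Henriques and Tener obtain bounded operators on Hilbert spaces,
for annuli from unitary Virasoro representations \cite{HT1} and for
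genus-zero surfaces from conformal nets \cite{HT2}. Their results do not
apply to nonunitary algebras, and the corresponding boundedness for all
unitary ones is stated as a conjecture in \cite{HT3}.

Our construction stays inside $\overline{V}$. We exhaust the vectors
attached to surfaces by bounded sets $S_{N}$. In each weight space we take
as unit ball the absolutely convex hull of the components of $S_{N}$, and
we form the $\ell^{1}$-sum $E_{N}$ over all weights. The completion is
$H=\bigcup_{N}E_{N}$. Sewing sends vectors of $S_{N}$ into some $S_{N'}$,
and averaging over rotations turns this inclusion into a norm estimate for
$\Psi(Q)$. All surfaces are treated at once. No dual spaces, generators of
$V$ or generators of the operad are needed. Like \cite{H3}, we start from
the sewing theorem of \cite{H1}, which concerns one pair of surfaces and
vectors of $V$. All uniform bounds are proved here.

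Building the completion from the vectors of punctured disks, and
exploiting the rescalings $t^{L(0)}$, are ideas of \cite{H2} and
\cite{H3}. Surfaces also act by welding onto disks with insertions in
\cite{HT3}. The proof of Lemma \ref{scalar} rests on the familiar
expression of the one-point function of the stress tensor as a Schwarzian
derivative \cite{BPZ}. The functional analysis is that of Sebasti\~ao e
Silva \cite{Si}.

The paper has four sections. In Section 1, we recall the sewing theorem
and prove two bounds for sewing. In Section 2, we define $H$. In Section
3, we prove the main result (Theorem \ref{main}). In Section 4, which is
needed only if one wants the very space $H^{V}$ defined in \cite{H3}, we
deduce that $\dt^{c/2}$ acts on that space as well.

\section{Spheres with tubes and bounds for the sewing operation}

In this section, we describe the operad and show that sewing preserves
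certain compact families of surfaces.

Let $(V, Y, \one, \omega)$ be a vertex operator algebra in the sense of
\cite{FHL}. Its weight spaces $V_{(m)}$ are finite-dimensional and vanish
for $m\ll 0$. We give $\overline{V}=\prod_{m}V_{(m)}$ the product topology
and denote the projections by $\pi_{m}$. Put $D_{r}=\{|z|<r\}$,
$D^{*}_{r}=\{|z|>r\}\cup\{\infty\}$, $D=D_{1}$ and $D^{*}=D^{*}_{1}$. We
use two classical consequences of the area theorem (see \cite{D} and
\cite{G}):
\begin{itemize}
\item[(U1)] If $g(z)=z+O(1/z)$ is univalent on $D^{*}$, the values it
omits have modulus at most $2$. On any fixed domain containing $\infty$,
the univalent maps with this expansion form a compact family.
\item[(U2)] If $h:\{|z-\zeta|<d\}\to\C$ is univalent, its image contains
the disk of radius $d|h'(\zeta)|/4$ about $h(\zeta)$, and its Schwarzian
derivative satisfies $|\mathcal{S}h(\zeta)|\le 6/d^{2}$.
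\end{itemize}

A {\it sphere with tubes} is a tuple $Q=(f_{0}, \dots, f_{n})$ of germs of
univalent maps. Here $f_{0}$ is a germ at $\infty$ fixing $\infty$, and
$f_{1}, \dots, f_{n}$ are germs at $0$ with distinct values
$z_{i}=f_{i}(0)\in\C$. The points $\infty, z_{1}, \dots, z_{n}$ are the
{\it punctures}. (The local coordinates of \cite{H1} are $1/f_{0}^{-1}$
and the $f_{i}^{-1}$.) Let $K(n)$ be the set of these tuples modulo affine
maps of the target. Each class has a unique {\it normalized}
representative, with $f_{0}(z)=z+O(1/z)$.

Let $P=(g_{0}, \dots, g_{k})$. Suppose that for some $\rho<\rho'$ the map
$f_{i}$ is univalent on $D_{\rho'}$, the map $g_{0}$ is univalent on
$D^{*}_{\rho}$, and neither image contains a second puncture. The {\it
sewing} $Q\circ_{i}P$ is then obtained by gluing
$\hat{\C}\setminus f_{i}(\overline{D_{\rho}})$ to
$\hat{\C}\setminus g_{0}(\overline{D^{*}_{\rho'}})$, with $f_{i}(z)$
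identified with $g_{0}(z)$ for $\rho<|z|<\rho'$, and uniformizing.

For a representative with $f_{0}(z)=z+O(1)$, the map
$\nu(Q):V^{\otimes n}\to\overline{V}$ of \cite{H1} is
\begin{equation}\label{nu}
\nu(Q)(v_{1}, \dots, v_{n})
=U(f_{0})\,Y(R(f_{1})v_{1}, z_{1})\cdots Y(R(f_{n})v_{n}, z_{n})\one.
\end{equation}
The product of vertex operators stands for its rational continuation, and
$$R(f)=f'(0)^{L(0)}e^{\sum_{j>0}a_{j}L(j)},\qquad
U(g)=e^{\sum_{j>0}b_{j}L(-j)},$$
where
$$\frac{f(w)-f(0)}{f'(0)}=e^{\sum_{j>0}a_{j}w^{j+1}\frac{d}{dw}}w,\qquad
\frac{1}{g(1/w)}=e^{\sum_{j>0}b_{j}w^{j+1}\frac{d}{dw}}w.$$
Thus each matrix coefficient of $\nu(Q)$ is a polynomial in finitely many
expansion coefficients of the $f_{i}$, in the $f_{i}'(0)^{-1}$ and in the
$(z_{i}-z_{j})^{-1}$. We quote the sewing theorem from Chapters 5 and 6
of \cite{H1}:

\begin{thm}\label{sewing}
The maps $\nu$ are equivariant under permutations. Whenever $Q\circ_{i}P$
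exists, there is a number $\kappa_{i}(Q, P)\ne 0$, depending on $V$ only
through $c$, such that for $u\in V^{\otimes k}$ and $v_{j}\in V$,
\begin{equation}\label{sew}
\sum_{m}\nu(Q)(v_{1}, \dots, \pi_{m}\nu(P)u, \dots, v_{n})
=\kappa_{i}(Q, P)\,\nu(Q\circ_{i}P)(v_{1}, \dots, u, \dots, v_{n}).
\end{equation}
Each weight component of the series converges absolutely. The sets
$\tilde{K}^{c}(n)=K(n)\times\C$ form a partial operad under
$$(Q; C)\circ_{i}(P; C')=(Q\circ_{i}P;\ CC'\kappa_{i}(Q, P)).$$
\end{thm}

Put $\Psi(Q; C)=C\nu(Q)$, so that $\Psi$ satisfies (\ref{sew}) with no
scalar factor. We also denote elements of $\tilde{K}^{c}$ by single
letters.

Let $\cO(n)\subset\tilde{K}^{c}(n)$ consist of the elements for which
$f_{0}$ is univalent near $\overline{D^{*}}$, the other $f_{i}$ are
univalent on $D$, and the open sets
$f_{0}(D^{*}), f_{1}(D), \dots, f_{n}(D)$ are disjoint. Any two such
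elements can be sewn, with $\rho'=1$ and $\rho$ close to $1$. The
remaining disks, and a neighborhood of $f_{0}(\overline{D^{*}})$, survive
in the sewn sphere, and the disks stay disjoint. So $\cO$ is an operad.

Capping off boundary circles identifies $\dt^{c/2}$ with the part of $\cO$
where all the maps are univalent near the closed disks and the closed
disks have disjoint images (\cite{H1}, Appendix D). We adjoin to
$\dt^{c/2}$ the rotations $(\id, aw; C)$, $|a|=1$, which include the unit.
The operad $\cO$ also contains the degenerate surfaces whose boundary
circles touch or coincide.

We compute $\kappa$ in the universal Virasoro vertex operator algebra of
central charge $c$. Its weights are nonnegative and its weight zero space
is $\C\one$. Let $\one'$ be the functional which takes the coefficient of
$\one$. By (\ref{nu}), with $v$ in the $i$-th place,
\begin{equation}\label{vac}
\langle\one', \nu(Q)(\one, \dots, v, \dots, \one)\rangle
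=\langle\one', R(f_{i})v\rangle.
\end{equation}
This equals $1$ for $v=\one$, and it equals
$\frac{c}{2}a_{2}=\frac{c}{12}\mathcal{S}f_{i}(0)$ for $v=\omega$.
Inserting $\one$ everywhere in (\ref{sew}), we get
\begin{equation}\label{kappa}
\kappa_{i}(Q, P)=\sum_{m}\langle\one', R(f_{i})\pi_{m}U(g_{0})\one\rangle.
\end{equation}
So $\kappa_{i}(Q, P)$ depends only on $f_{i}$ and $g_{0}$, and is $1$ if
either is affine. In particular, the element $\tau_{t}=(\id, tw; 1)$,
$t\ne 0$, satisfies, for every $V$,
\begin{equation}\label{tau}
\begin{gathered}
\tau_{t}\circ_{1}(g_{0}, \dots, g_{k}; C)
=(tg_{0}(z/t), tg_{1}, \dots, tg_{k}; C),\\
\Psi(\tau_{t}\circ_{1}P)=t^{L(0)}\Psi(P).
\end{gathered}
\end{equation}

\begin{lemma}\label{scalar}
Let $Q, P\in\cO$, and let $g_{0}$ be univalent on $D^{*}_{r}$, $0<r<1$.
Then $|\kappa_{i}(Q, P)|\le e^{2|c|/(1-r)^{2}}$.
\end{lemma}
\pf
We work in the Virasoro vertex operator algebra. Put $f=f_{i}$,
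$\lambda=\one'\circ R(f)$, $x=U(g_{0})\one$ and
$$Z(t)=\sum_{m\ge 0}t^{m}\lambda(\pi_{m}x).$$
For $0<|t|<1/r$, this is the factor $\kappa$ for sewing
$P_{t}=(tg_{0}(z/t))\in K(0)$ into $(\id, f)$. So $Z$ is holomorphic and
has no zeros on $|t|<1/r$. We have $Z(0)=1$, and we must bound $Z(1)$.

For $0<|\zeta|<1$, let
$Q_{\zeta}=(\id, f(\zeta+w), f)=(\id, f)\circ_{1}(\id, \zeta+w, w)$.
By (\ref{sew}),
$$A_{m}(\zeta):=\langle\one', \nu(Q_{\zeta})(\omega, \pi_{m}x)\rangle
=\sum_{j}\lambda(L(j)\pi_{m}x)\zeta^{-j-2},$$
so $\zeta A_{m}(\zeta)$ has residue $m\lambda(\pi_{m}x)$ at $0$. For
$0<r|t|<|\zeta|$, sew $P_{t}$ into the second tube of $Q_{\zeta}$. Let
$h_{t}$ be $f$ followed by the uniformizing map. It is univalent on
$r|t|<|z|<1$, and (\ref{sew})--(\ref{kappa}) give
$$\sum_{m}t^{m}A_{m}(\zeta)=Z(t)\,\frac{c}{12}\,\mathcal{S}h_{t}(\zeta).$$

Let $\zeta$ run over the circle $|\zeta|=(1+r)/2$. By (U2), the right-hand
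side is bounded uniformly in $\zeta$ and in $t$ on a circle of radius
slightly larger than $1$. By Cauchy's estimates, the series therefore
converges uniformly in $\zeta$ when $|t|=1$. For these $t$, we multiply by
$\zeta$, integrate and use (U2) with $d=(1-r)/2$:
$$\left|\frac{tZ'(t)}{Z(t)}\right|
=\left|\frac{c}{12}\cdot\frac{1}{2\pi i}
\oint\zeta\,\mathcal{S}h_{t}(\zeta)\,d\zeta\right|
\le\frac{2|c|}{(1-r)^{2}}.$$
By the maximum principle, $Z'/Z$ obeys this bound on $|t|\le 1$. Now
integrate from $0$ to $1$.
\epfv

For integers $N\ge 2$, put $r_{N}=1-1/N$. Let $\cO_{N}(n)$ consist of the
normalized $(f_{0}, \dots, f_{n}; C)\in\cO(n)$ such that
$$f_{0}\mbox{ is univalent on }D^{*}_{r_{N}},\qquad
|f_{i}'(0)|\ge 1/N\quad(i\ge 1),\qquad |C|\le N.$$
Let $\cO^{+}_{N}(n)$ be the subset where $f_{0}(D^{*}_{r_{N}})$ misses
$f_{1}(D), \dots, f_{n}(D)$. Both sets increase with $N$, and the
$\cO_{N}(n)$ exhaust $\cO(n)$. By (U1), $|f_{i}|\le 2$ for $i\ge 1$. So by
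(U1) and the theorems of Montel and Hurwitz, both sets are compact for
convergence of $C$ and locally uniform convergence of the maps.

Put $\theta_{N}=r_{N}/r_{N+1}<1$. From (\ref{tau}) we read off
\begin{equation}\label{scale}
\tau_{t}\circ_{1}\cO^{+}_{N}\subset\cO^{+}_{N}\quad(|t|=1),\qquad
\tau_{1/\theta_{N}}\circ_{1}\cO^{+}_{N}\subset\cO^{+}_{N+1}.
\end{equation}
We write $Q\circ(P_{1}, \dots, P_{n})$ for
$(\cdots(Q\circ_{n}P_{n})\cdots)\circ_{1}P_{1}$.

\begin{lemma}\label{compact}
Given $n$ and $N$, there is $N'$ such that
$Q\circ(P_{1}, \dots, P_{n})\in\cO^{+}_{N'}$ for all $Q\in\cO_{N}(n)$ and
all $P_{i}\in\cO^{+}_{N}(k_{i})$ with $k_{i}\le N$.
\end{lemma}
\pf
By Lemma \ref{scalar}, the scalar of the sewn element has modulus at most
$N^{n+1}e^{2n|c|N^{2}}$. Put $r=r_{N}$ and let $g_{i0}, g_{i1}, \dots$ be
the maps of $P_{i}$. The sewn sphere is glued from the connected domains
$$\Omega=\hat{\C}\setminus\bigcup_{i\ge 1}f_{i}(\overline{D_{r}}),\qquad
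\Omega_{i}=\hat{\C}\setminus g_{i0}(\overline{D^{*}}).$$
Uniformization gives univalent maps $\Phi(z)=z+O(1/z)$ on $\Omega$ and
$\Phi_{i}$ on $\Omega_{i}$, whose images overlap only as prescribed by
\begin{equation}\label{weld}
\Phi\circ f_{i}=\Phi_{i}\circ g_{i0}\quad\mbox{on } r<|z|<1.
\end{equation}
The normalized maps of the sewn element are $\Phi\circ f_{0}$ and the
$\Phi_{i}\circ g_{ij}$, $j\ge 1$.

If the lemma failed, there would be a sequence of data whose sewn elements
eventually leave every $\cO^{+}_{N'}$. We may assume that the $k_{i}$ are
constant and that the data converge. We show that a subsequence of the
sewn elements stays in one $\cO^{+}_{N'}$.

For the limit data, $f_{0}(\overline{D^{*}})$ misses the open sets
$f_{i}(D)$. Hence $f_{0}(\overline{D^{*}_{r'}})\subset\Omega$ for some
$r'\in(r, 1)$, and the same holds for almost all terms of the sequence.
For these terms, $\Phi\circ f_{0}$ is univalent on $D^{*}_{r'}$ with image
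in $\Phi(\Omega)$. The set $\Phi(\Omega)$ misses $\Phi_{i}(g_{ij}(D))$,
because $g_{ij}(D)$ misses $g_{i0}(D^{*}_{r})$.

It remains to bound the derivatives below. A compact subset of a limit
domain lies in almost all of the corresponding domains of the sequence.
The maps $\Phi_{i}$ omit $\Phi(f_{0}(D^{*}))$, so $|\Phi_{i}|\le 2$. By
(U1) and Montel's theorem, $\Phi$ and the $\Phi_{i}$ converge locally
uniformly along a subsequence, and the limit of $\Phi$ is univalent. By
(\ref{weld}), the limit of $\Phi_{i}$ is not constant, so it is univalent
too. Thus the numbers $(\Phi_{i}\circ g_{ij})'(0)$ have nonzero limits.
\epfv

\section{A locally convex completion of a vertex operator algebra}

In this section, we define the completion. Fix a homogeneous basis of $V$.
Let $S_{N}\subset\overline{V}$ be the set of vectors
$$\Psi(P)(v_{1}, \dots, v_{k}),\qquad 0\le k\le N,\quad
P\in\cO^{+}_{N}(k),$$
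where the $v_{j}$ are basis vectors of weight at most $N$. By (\ref{nu})
and the compactness of $\cO^{+}_{N}(k)$, the set $\pi_{m}S_{N}$ is bounded
in $V_{(m)}$. Its closed absolutely convex hull $B_{N, m}$ is therefore
the unit ball of a norm $\|\cdot\|_{N}$ on the subspace
$E_{N, m}\subset V_{(m)}$ that it spans. Let
$$E_{N}=\Big\{x\in\prod_{m}E_{N, m}\;\Big|\;
\|x\|_{N}:=\sum_{m}\|\pi_{m}x\|_{N}<\infty\Big\}.$$
This is a Banach space. Since $S_{N}\subset S_{N+1}$, we have inclusions
$E_{N}\subset E_{N+1}$ of norm at most $1$. We give
$$H=\bigcup_{N\ge 2}E_{N}\subset\overline{V}$$
the locally convex inductive limit topology. The inclusion
$H\to\overline{V}$ is continuous.

By (\ref{tau}) and (\ref{scale}), $\theta_{N}^{-L(0)}S_{N}\subset S_{N+1}$.
Hence
\begin{equation}\label{decay}
\|v\|_{N+1}\le\theta_{N}^{m}\|v\|_{N}\qquad(v\in E_{N, m}).
\end{equation}

\begin{thm}\label{completion}
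The space $H$ is Hausdorff and complete, and each bounded subset of $H$ is
bounded in some $E_{N}$. We have $V\subset H$, and $x=\sum_{m}\pi_{m}x$ in
$H$ for every $x\in H$. In particular, $H$ is a completion of $V$.
\end{thm}
\pf
By (\ref{decay}), the inclusion $E_{N}\to E_{N+1}$ is the norm limit of
the finite-rank maps $\sum_{m\le M}\pi_{m}$, so it is compact. The first
sentence of the theorem holds for the inductive limit of any sequence of
Banach spaces with compact inclusions (\cite{Si}; see also \cite{K}).
A basis vector $v$ is a multiple of $\Psi(\tau_{1/2})v$, which lies in
$S_{N}$ for large $N$. So $V\subset H$. For $x\in E_{N}$, the series
converges to $x$ already in $E_{N}$.
\epfv

\section{The locally convex completion and the operad}

In this section, we extend the maps $\Psi(Q)$, $Q\in\cO$, to $H$.
Everything follows from one estimate.

\begin{prop}\label{estimate}
Given $n$ and $N$, there is $N'$ such that for all $Q\in\cO_{N}(n)$ and
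all integers $m, m_{1}, \dots, m_{n}$,
$$\pi_{m}\Psi(Q)(B_{N, m_{1}}, \dots, B_{N, m_{n}})\subset B_{N', m}.$$
\end{prop}
\pf
Take $N'\ge\max(N, nN)$ as in Lemma \ref{compact}. Let
$s_{i}=\Psi(P_{i})u_{i}$ be elements of $S_{N}$, written as in the
definition of $S_{N}$, and let $|t_{i}|=1$. Applying (\ref{sew}) $n$
times, we find that the iterated sum
$$\sum_{m_{1}}t_{1}^{m_{1}}\cdots\sum_{m_{n}}t_{n}^{m_{n}}\,
\pi_{m}\Psi(Q)(\pi_{m_{1}}s_{1}, \dots, \pi_{m_{n}}s_{n})$$
converges absolutely at each stage and equals
$$\pi_{m}\Psi\big(Q\circ(\tau_{t_{1}}\circ_{1}P_{1}, \dots,
\tau_{t_{n}}\circ_{1}P_{n})\big)(u_{1}\otimes\cdots\otimes u_{n}).$$
By (\ref{scale}) and Lemma \ref{compact}, this vector lies in $B_{N', m}$.
If a continuous function on the circle takes values in a closed absolutely
convex set, so do its Fourier coefficients. Using this for
$t_{1}, \dots, t_{n}$ in turn, we get
$\pi_{m}\Psi(Q)(\pi_{m_{1}}s_{1}, \dots, \pi_{m_{n}}s_{n})\in B_{N', m}$.
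Multilinearity lets us pass to closed absolutely convex hulls.
\epfv

For $Q\in\cO(n)$ and $x_{1}, \dots, x_{n}\in H$, we set
\begin{equation}\label{def}
\bPsi(Q)(x_{1}, \dots, x_{n})=\sum_{m, m_{1}, \dots, m_{n}}
\pi_{m}\Psi(Q)(\pi_{m_{1}}x_{1}, \dots, \pi_{m_{n}}x_{n}).
\end{equation}
To see that this converges, let $Q\in\cO_{N}(n)$ and take $N'$ from
Proposition \ref{estimate} applied to $N+1$. By (\ref{decay}), the general
term, as an $n$-linear map $E_{N}^{n}\to E_{N'+1}$, has norm at most
$$\theta_{N'}^{m}\,\theta_{N}^{m_{1}+\cdots+m_{n}}.$$
Since weights are bounded below, (\ref{def}) converges absolutely in
operator norm, uniformly for $Q\in\cO_{N}(n)$.

We call a family $Q_{s}\in\cO(n)$ {\it holomorphic} (respectively, {\it
continuous}) if locally in $s$ it stays in one $\cO_{N}(n)$, and its
scalar and the expansion coefficients of its normalized maps are
holomorphic (respectively, continuous) in $s$. This includes every family
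whose scalar and maps vary holomorphically on fixed neighborhoods of the
closed disks. We write $\widetilde{\otimes}$ for the completed projective
tensor product.

\begin{thm}\label{main}
Let $V$ be a vertex operator algebra of central charge $c$. For
$Q\in\cO(n)$, the map $\Psi(Q)$ extends uniquely to a continuous linear map
$\bPsi(Q):H^{\widetilde{\otimes}n}\to H$. These maps make the completion
$H$ an algebra over $\cO$, and in particular over $\dt^{c/2}$. In
holomorphic (continuous) families they vary holomorphically (continuously)
for the topology of uniform convergence on bounded subsets of $H^{n}$.
\end{thm}
\pf
The multilinear map (\ref{def}) extends $\Psi(Q)$. Let $W$ be an
absolutely convex neighborhood of $0$ in $H$ and $B_{N}$ the unit ball of
$E_{N}$. For $n\ge 1$, choose $d_{N}\ge 1$ with
$\bPsi(Q)(B_{N}, \dots, B_{N})\subset d_{N}W$. The absolutely convex hull
$W'$ of $\bigcup_{N}d_{N}^{-1}B_{N}$ is a neighborhood of $0$. If
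$x_{i}\in d_{N_{i}}^{-1}B_{N_{i}}$ and $N=\max_{i}N_{i}$, then
$$\bPsi(Q)(x_{1}, \dots, x_{n})\in
\frac{d_{N}}{d_{N_{1}}\cdots d_{N_{n}}}W\subset W.$$
So $\bPsi(Q)(W', \dots, W')\subset W$, and $\bPsi(Q)$ is jointly
continuous. It extends to $H^{\widetilde{\otimes}n}$ because $H$ is
complete, and it is unique because $V$ is dense.

By density, the operad axioms need only be checked on arguments in $V$.
There the unit acts as the identity, and equivariance is part of Theorem
\ref{sewing}. For $P\in\cO(k)$ and $u\in V^{\otimes k}$, the vector
$\Psi(P)u$ is the sum in $H$ of its weight components. So continuity and
(\ref{sew}) give
$$\bPsi(Q)(\dots, \Psi(P)u, \dots)
=\sum_{m}\Psi(Q)(\dots, \pi_{m}\Psi(P)u, \dots)
=\Psi(Q\circ_{i}P)(\dots, u, \dots).$$

Finally, each term of (\ref{def}) is given by a finite matrix, which by
(\ref{nu}) is holomorphic (continuous) in a holomorphic (continuous)
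family. On each $E_{N}^{n}$ the series converges in operator norm, locally
uniformly in the parameter. Since bounded sets are bounded in some
$E_{N}$, the last assertion follows.
\epfv

\begin{rema}
{\rm The case $n=1$ makes $H$ a continuous representation of the
semi-group $\dt^{c/2}(1)$. The elements
$(\id, z_{1}+a_{1}w, \dots, z_{n}+a_{n}w; 1)$ of $\cO$ form the framed
little disk operad, on which $\kappa=1$. The numbers $d_{N}$ above can be
chosen uniformly for $Q$ in any one $\cO_{N_{0}}(n)$, so the action is
jointly continuous in the disks and the vectors. Thus $H$ is also a space
over the framed little disk operad.}
\end{rema}

\section{Finitely-generated algebras and Huang's completion}

In this section, we transfer the action of $\dt^{c/2}$ to the space $H^{V}$
of \cite{H3}. Only the definition of that space is used, and we recall it
first.

Let $V$ be generated by a finite-dimensional graded subspace $X$ containing
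$\one$. Let $\Theta_{k}\subset K(k+1)$ consist of the elements
$$P=(f_{0}, z_{1}+w, \dots, z_{k}+w, w),$$
where $f_{0}(z)=z+O(1)$ is univalent near $\overline{D^{*}}$ and
$z_{1}, \dots, z_{k}, 0\notin f_{0}(\overline{D^{*}})$. Let $J_{k, n}$ be
the subset where these $k+1$ points are at distance at least $1/n$ from
one another and from the boundary curve $f_{0}(S^{1})$. (As in \cite{H2},
each of the $k+1$ vectors below has its own puncture. The bound on the
size of the curve imposed in \cite{H3} is automatic for large $n$, by
(U1).)

Let $\tilde{G}$ be the space of linear functionals $\lambda$ on $V$ such
that, for all $k$ and all $u\in V^{\otimes(k+1)}$, the series
$$h_{\lambda, u}(P)=\sum_{m}\lambda(\pi_{m}\nu(P)u)$$
converges absolutely on $\Theta_{k}$ to a function bounded on each
$J_{k, n}$. These functions span a space $F_{k}$, topologized by the
suprema over the $J_{k, n}$. Let $F_{k}^{*}$ be its strong dual and
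$\tilde{G}^{*}$ the algebraic dual of $\tilde{G}$. Define
$$e_{k}:X^{\otimes(k+1)}\otimes F_{k}^{*}\to\tilde{G}^{*},\qquad
e_{k}(u\otimes\mu)(\lambda)=\mu(h_{\lambda, u}).$$
Let $G_{k}$ be the image of $e_{k}$ with the quotient topology, and $H_{k}$
its completion. Then $H^{V}$ is the inductive limit of the $H_{k}$ along
the maps induced by $G_{k}\subset G_{k+1}$.

We compare $H^{V}$ with $H$ by a map in each direction.

\begin{lemma}\label{beta}
The graded dual $V'$ is contained in $\tilde{G}$, and restriction to $V'$
induces a continuous map $\beta:H^{V}\to\overline{V}$. For $0<t<1$, the map
$t^{L(0)}\beta$ is continuous from $H^{V}$ to $H$.
\end{lemma}
\pf
Fix $u\in V^{\otimes(k+1)}$ and $s\in(t, 1)$. For $P\in J_{k, n}$, the
elements
$\tau_{s}\circ_{1}((P; 1)\circ(\tau_{1/(2n)}, \dots, \tau_{1/(2n)}))$ all
lie in one $\cO^{+}_{N}$. Hence the vectors $s^{m}\pi_{m}\nu(P)u$, for
$m\in\Z$ and $P\in J_{k, n}$, form a bounded subset of $H$. In particular
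$V'\subset\tilde{G}$, so $\beta$ is defined on $\tilde{G}^{*}$.

Let $p$ be a continuous seminorm on $H$. By what we just showed, the
functions $s^{m}h_{\lambda\pi_{m}, u}$, for $m\in\Z$ and linear functionals
$\lambda$ on $H$ with $|\lambda|\le p$, form a bounded set
$\mathcal{B}\subset F_{k}$. For $u\in X^{\otimes(k+1)}$, the Hahn--Banach
theorem gives
$$p\big(t^{m}\pi_{m}\beta e_{k}(u\otimes\mu)\big)
\le(t/s)^{m}\sup_{h\in\mathcal{B}}|\mu(h)|.$$
Summing over $m$, we see that $t^{L(0)}\beta$ maps $G_{k}$ continuously to
the complete space $H$. It therefore extends to $H_{k}$ and to $H^{V}$.
Composing with $t^{-L(0)}$ extends $\beta$.
\epfv

\begin{lemma}\label{alpha}
The canonical map $V\to\tilde{G}^{*}$ has image in $\bigcup_{k}G_{k}$ and
extends to a continuous map $\alpha:H\to H^{V}$. The composite
$\beta\alpha$ is the inclusion $H\subset\overline{V}$.
\end{lemma}
\pf
Call $u\in V^{\otimes(k+1)}$ {\it tame} if, for each $n$, the vectors
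$\pi_{m}\nu(P)u$ with $m\in\Z$ and $P\in J_{k, n}$ form a bounded subset of
some $G_{l}$. Tame tensors form a subspace. We first show that every tensor
is tame.

For $|a|=1$, the rotation
$P\mapsto aP=(af_{0}(z/a), az_{1}+w, \dots, az_{k}+w, w)$ preserves
$J_{k, n}$. For homogeneous $u$, (\ref{tau}) gives
\begin{equation}\label{rot}
h_{\lambda, u}(aP)=\sum_{m}a^{m-\wt u}\lambda(\pi_{m}\nu(P)u).
\end{equation}
If also $u\in X^{\otimes(k+1)}$, it follows that
$\pi_{m}\nu(P)u=e_{k}(u\otimes\mu)$, where $\mu(h)$ is the average of
$a^{\wt u-m}h(aP)$ over the circle. These functionals satisfy
$|\mu(h)|\le\sup_{J_{k, n}}|h|$, so they form a bounded subset of
$F_{k}^{*}$. Thus all of $X^{\otimes(k+1)}$ is tame.

Next, write $Y(v, z)=\sum_{p}v_{p}z^{-p-1}$. Associativity of vertex
operators \cite{FHL} gives
\begin{multline*}
\pi_{m}\nu(P)(\dots, v_{p}v', \dots)\\
=\frac{1}{2\pi i}\oint_{|\zeta-z|=1/(2n)}(\zeta-z)^{p}\,
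\pi_{m}\nu(P_{\zeta})(\dots, v, v', \dots)\,d\zeta.
\end{multline*}
Here $z$ is the puncture carrying $v_{p}v'$, and
$P_{\zeta}\in J_{k+1, 2n}$ is $P$ with a new puncture $\zeta$ carrying $v$.
So replacing adjacent factors $v\otimes v'$ by $v_{p}v'$ preserves
tameness. Since $X$ generates $V$, every tensor is tame.

Now fix $N$. By (\ref{nu}) and (U2), an element of $S_{N}$ with $k\ge 1$
insertions equals $\nu(P)u$ with $P\in J_{k-1, 4N}$ and
$u=CR(f_{1})v_{1}\otimes\cdots\otimes R(f_{k})v_{k}$. These tensors $u$ lie
in a bounded subset of a finite-dimensional space. If $k=0$, we insert
$\one$ at a point outside $f_{0}(D^{*}_{r_{N}})$; its distance from
$f_{0}(S^{1})$ is bounded below by (U2) and compactness. Hence
$\bigcup_{m}\pi_{m}S_{N}$, and with it $\bigcup_{m}B_{N, m}$, is bounded in
some $G_{l}$. Thus $\alpha(x)=\sum_{m}\pi_{m}x$ converges in $H_{l}$ and is
continuous on $E_{N}$. The last assertion holds on $V$, hence on $H$.
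\epfv

Combining these lemmas with Theorem \ref{main}, we recover the statement of
\cite{H3} for its original space:

\begin{thm}\label{original}
For a finitely-generated vertex operator algebra $V$, the space $H^{V}$ is
an algebra over $\dt^{c/2}$, with continuous structure maps extending the
maps $\Psi(Q)$.
\end{thm}
\pf
Let $Q\in\dt^{c/2}(n)$ not be a rotation. Its incoming disks can be
slightly enlarged, so $Q=Q'\circ(\tau_{t}, \dots, \tau_{t})$ with
$Q'\in\cO(n)$ for all $t<1$ close to $1$. Set
$$\Psi^{V}(Q)=\alpha\circ\bPsi(Q')\circ(t^{L(0)}\beta)^{\otimes n}:
(H^{V})^{\widetilde{\otimes}n}\to H^{V}.$$
This map is continuous and equivariant, and it sends $u\in V^{\otimes n}$
to $\sum_{m}\pi_{m}\Psi(Q)u$. By the composition law on $H$, it does not
depend on $t$. If also $P=P'\circ(\tau_{t}, \dots, \tau_{t})$, then
$$Q\circ_{i}P=\big(Q'\circ_{i}(\tau_{t}\circ_{1}P')\big)
\circ(\tau_{t}, \dots, \tau_{t}).$$
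Since $t^{L(0)}\beta\alpha=\bPsi(\tau_{t})$, Theorem \ref{main} gives
$\Psi^{V}(Q)\circ_{i}\Psi^{V}(P)=\Psi^{V}(Q\circ_{i}P)$.

A rotation $(\id, aw; C)$ acts by $C$ times the transpose of
$\lambda\mapsto\lambda\circ a^{L(0)}$. By (\ref{rot}), this transpose is
induced on $G_{k}$ by the grading of $X$ and the automorphism
$h\mapsto h(a\,\cdot)$ of $F_{k}$, so it is continuous on $H^{V}$. The maps
$\alpha$ and $\beta$ intertwine it with $a^{L(0)}$, which gives the
remaining cases of the composition law.
\epfv

\begin{rema}
{\rm Theorem \ref{original} covers all surfaces with boundary in the
ordinary sense, together with the rotations. The other degenerate surfaces
act on $H$ by Theorem \ref{main}; we make no claim about their action on
$H^{V}$.}
\end{rema}

\end{document}
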